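\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}
{\LARGE\bf Anticipating Linear Stochastic Differential Equations\\[1mm] with Jumps of Infinite Variation}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove existence and uniqueness, with an explicit formula, for linear stochastic differential equations with a Skorohod Brownian term, jumps governed by an arbitrary L\'evy measure, and anticipating data. Le\'on, M\'arquez-Carreras and Vives treated jumps of finite variation, under exponential moment and differentiability conditions. Here the small jumps need only be square summable, and the initial condition, the drift and the diffusion coefficient may depend on the jumps in any measurable way. We also characterize the filtrations with respect to which the coefficient of the small jumps may be predictable. The method combines a Doss--Sussmann transformation with Buckdahn's anticipative Girsanov transformations.
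\end{abstract}

\section{Introduction}

This paper deals with the linear equation
\begin{align}\label{main}
X_t={}&X_0+\int_0^t b_sX_s\,ds+\int_0^t a_sX_s\,\delta W_s+\int_0^t\!\!\int_{\{|y|>1\}}v_s(y)X_{s-}\,dN(s,y)\nonumber\\
&+\int_0^t\!\!\int_{\{0<|y|\le1\}}v_s(y)X_{s-}\,d\tilde N(s,y),\qquad 0\le t\le T.
\end{align}
The process $W$ is a Brownian motion, $N$ is an independent Poisson random measure with L\'evy measure $\nu$, and $\tilde N$ is the compensated measure. The data $X_0,a,b,v$ may anticipate both noises. The Brownian integral is a Skorohod integral. The last integral is a limit, as $\e\downarrow0$, of pathwise integrals over $\{\e<|y|\le1\}$.

For adapted data the solution is a Dol\'eans-Dade exponential \cite{Pr}. For $v=0$ and anticipating data, Buckdahn \cite{Bu1,Bu2} solved the equation by Girsanov transformations, and proved uniqueness when $a$ and its Malliavin derivative $Da$ are bounded. Later work on the Brownian case includes \cite{KSSS,LMV2}. For equations with jumps but no Skorohod Brownian term, see Privault \cite{Pri} and the pathwise theory of Williams \cite{Wi}.

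The closest earlier result, and to our knowledge the best one for (\ref{main}), is Theorem 5.1 of Le\'on, M\'arquez-Carreras and Vives \cite{LMV}. Besides the boundedness of $X_0,a,b$ and $Da$, it requires bounds on $DX_0$, $Db$, $Dv$ and $D^2a$, and it assumes that
\[
|v_s(y)|\le g(y),\qquad g\in L^1(\nu)\cap L^2(\nu),\qquad \lim_{y\to0}g(y)=0,\qquad \int(e^{2g}-1)\,d\nu<\infty .
\]
The condition $g\in L^1(\nu)$ forces the jump term to have finite variation. It excludes $v_s(y)=y$ for normal inverse Gaussian processes, and for stable or tempered stable processes of index at least one.

We keep Buckdahn's condition on $a$, for each fixed path of the jumps, and obtain the following.
\begin{itemize}
\item For jumps of finite variation, no exponential moment and none of the derivatives $DX_0,Db,Dv,D^2a$ is needed (Theorem \ref{fv}).
\item The condition $g\in L^1(\nu)$ can be replaced by $g\in L^2(\nu)$ (Theorem \ref{thm}, the main result). The dependence of $X_0,a,b$ on $N$ remains arbitrary. The part of $v$ that is not absolutely integrable may depend smoothly on the whole path of $W$ and on an arbitrary random vector $\xi$, and predictably on an enlargement $\mathbb H$ of the filtration of $N$. For example, $v_s(y)=y\,f(s,W_T,\xi)$ with $f\in C_b^2$ is allowed for every L\'evy measure.
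\item Our condition on $\mathbb H$ is necessary and sufficient for all these equations to be solvable (Theorem \ref{nec}). When $\mathbb H$ reveals all of $N$ at time zero, it reduces to $g\in L^1(\nu)$. So the statement with $g\in L^2(\nu)$ and no restriction on the anticipation in $v$ is false.
\end{itemize}

In the case of infinite variation, the meaning of (\ref{main}) needs care. We take the limit $\e\downarrow0$ after testing against smooth Wiener functionals, as in the definition of the Skorohod integral, and we ask that it persist under predictable multipliers. For jumps of finite variation this changes nothing. Section 6 shows that without the testing the limit may fail to exist, and that without the multipliers uniqueness fails. Our solutions are c\`adl\`ag as $L^p$-valued functions; we make no claim about their sample paths.

The proof factors $X=e^ZY$ in the manner of Doss \cite{Do} and Sussmann \cite{Su}, where $Z$ is the compensated integral of the coefficient of the small jumps. The process $Y$ solves a Skorohod equation with summable jumps and the additional drift $-a_sD_sZ_s$. Since $Z$ does not involve $X_0$, $a$ or $b$, martingale inequalities apply to it however these data anticipate. We handle $\xi$ by the usual Sobolev argument for substitution formulas (see \cite[Chapter 3]{Nu}).

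Section 2 collects the tools and defines solutions. Section 3 gives the hypotheses and the candidate solution. Section 4 treats jumps of finite variation, and Section 5 the main equation. Section 6 discusses sharpness, with one proof deferred to the Appendix.

\section{Preliminaries}

\subsection{Canonical L\'evy space}

Let $\nu$ be any L\'evy measure on $\R_0=\R\setminus\{0\}$. As in \cite{SUV}, we work on the product $(\Omega,P)$ of the Wiener space $(\Omega_W,P_W)$ and the completed canonical space $(\Omega_N,\mathcal F_N,P_N)$ of $N$, and write $\omega=(\omega',\omega'')$. The notation
\[
\|F\|_p=\|F(\cdot,\omega'')\|_{L^p(\Omega_W)},\qquad \la F,G\ra=\E_W[FG]
\]
involves $\omega'$ only, and $L^p$ stands for $L^p(\Omega_W)$. Unless we say otherwise, ``a.s.'' and ``in probability'' refer to $P_N$, and ``ucp'' means uniformly on $[0,T]$ in probability. Constants and exponents may depend on $\omega''$. This does not affect convergence in probability, which can be checked on events where they are bounded. We always use jointly measurable representatives.

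Put $\hat\nu(ds,dy)=\ind_{\{|y|\le1\}}ds\,\nu(dy)$, $\bar N=N-\hat\nu$, $\chi_\e=\ind_{\{|y|>\e\}}$ and $\bar\chi_\e=1-\chi_\e$. For a measure $m$, we write $f*m_t$ for the integral of $f$ over $(0,t]\times\R_0$.

Fix a filtration $\mathbb H=(\mathcal H_t)$ on $\Omega_N$ that satisfies the usual conditions and to which $N$ is adapted. The words adapted and predictable refer to $\mathbb H$, so they never restrict the dependence on $\omega'$. Let $\mu$ be the $\mathbb H$-compensator of $\ind_{\{|y|\le1\}}N$, chosen with $\mu(\{t\}\times\R_0)\le1$ (see \cite[II.1]{JS}).

\subsection{Elements of Malliavin calculus}

Let $\cS$ be the set of variables $f(W_{t_1},\dots,W_{t_k})$ with $f\in C_b^\infty$, and let $D$ be the Malliavin derivative, with domain $\mathbb D_{1,2}$. For $h\in L^1([0,T]\times\Omega_W)$ and $F\in L^1$, the relation $\delta(h)=F$ means that $\la F,G\ra=\int_0^T\la h_s,D_sG\ra ds$ for all $G\in\cS$.

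Fix $d\ge0$ and an arbitrary random vector $\xi:\Omega_N\to\R^d$. Let $\gamma_d$ be the standard Gaussian measure, and equip $\Xi=\Omega_W\times[0,T]\times\R^d$ with $P_W\otimes(d\theta/T)\otimes\gamma_d$. For a function $F(\omega',x)$, set
\[
\cJ F=(F,\,D_\theta F,\,\nabla_xF,\,\nabla_xD_\theta F),\qquad |F|_q=\|\cJ F\|_{L^q(\Xi)},\qquad 2\le q<\infty .
\]
Let $\cD$ be the space of those $F$ for which these derivatives exist in the Sobolev sense and all the norms are finite. It is a separable Fr\'echet space, and $|FF'|_q\le C|F|_{2q}|F'|_{2q}$. The products $Gf(x)$, with $G\in\cS$ and $f\in C_b^\infty$, span a dense subspace: condition on dyadic increments of $W$, then truncate and mollify.

For $q>d$, Sobolev's inequality on the unit ball around $\xi$ gives
\begin{equation}\label{sob}
|f(\xi)|\le C_q(\xi)\,\|(f,\nabla f)\|_{L^q(\gamma_d)} .
\end{equation}
\emph{Whenever an element of $\cD$ is used as a random variable on $\Omega_W$, in particular inside $\la\cdot,\cdot\ra$ or $\|\cdot\|_p$, it is evaluated at $x=\xi$.} Predictability and the norms $|\cdot|_q$ refer to the function before this evaluation.

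If $S$ is a $\cD$-valued process such that $t\mapsto\cJ S_t$ is c\`adl\`ag at almost every point of $\Xi$, we put $\tn{S}_q=\|\sup_t|\cJ S_t|\,\|_{L^q(\Xi)}$. The diagonal $D_sS_s$ is taken in this c\`adl\`ag version. By (\ref{sob}), for $q>d$,
\begin{equation}\label{trace}
\sup_t\|S_t\|_q+\Big(\int_0^T\big\|\sup_t|D_sS_t|\,\big\|_q^q\,ds\Big)^{1/q}\le C_q(\xi)\,\tn{S}_q .
\end{equation}

\subsection{Anticipative Girsanov transformations}

Throughout the paper we assume that for almost every $\omega''$ there is $K=K(\omega'')<\infty$ such that
\begin{equation}\label{a}
a\in L^2([0,T];\mathbb D_{1,2}),\qquad |a_s|\le K,\qquad |D_\theta a_s|\le K\quad\text{a.e.}
\end{equation}
Fix such an $\omega''$. We use the following results of Buckdahn \cite{Bu1,Bu2}; see also \cite[Section 2.4]{LMV}. The equations
\[
T_t\omega'=\omega'+\int_0^{t\wedge\cdot}a_r(T_r\omega')\,dr,\qquad
A_{s,t}\omega'=\omega'-\int_{s\wedge\cdot}^{t\wedge\cdot}a_r(A_{r,t}\omega')\,dr
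\]
define invertible transformations that preserve the class of $P_W$-null sets and depend measurably on $\omega''$. They satisfy $A_{0,t}=T_t^{-1}$ and $A_{s,t}=T_sA_{0,t}$. There are densities $L_{s,t}>0$ such that $\E_W[F(A_{s,t})L_{s,t}]=\E_W[F]$. The process $r\mapsto a_r(A_{r,t})$ belongs to $L^2([0,t];\mathbb D_{1,2})$, and the chain rule and Gronwall's lemma give, as in the Appendix of \cite{LMV},
\begin{equation}\label{Da}
\int_0^T\big|D_\theta[a_r(A_{r,t})]\big|^2d\theta\le 2TK^2e^{2T^2K^2}.
\end{equation}

Set $U_{s,t}F=F(A_{s,t})L_{s,t}$ and $U_t=U_{0,t}$. These are invertible isometries of $L^1$, and
\[
U_t=U_{s,t}U_s,\qquad \la U_tF,G\ra=\la F,G(T_t)\ra,\qquad U_t^{-1}(GF)=G(T_t)\,U_t^{-1}F .
\]

We also use the Ramer--Kusuoka formula for contractions (\cite{Ku}, \cite[Chapter 3]{UZ}). If $h\in L^2([0,T];\mathbb D_{1,2})$ and the Hilbert--Schmidt norm satisfies $\|Dh\|_{HS}\le1/2$, then
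\[
\Lambda(h)={\det}_2(I+Dh)\exp\Big\{-\delta(h)-\frac12\int_0^Th_r^2\,dr\Big\}
\]
is positive, and $\E_W[F(\omega'+\int_0^\cdot h_r\,dr)\Lambda(h)]=\E_W[F]$ for all bounded $F$.

\begin{lemma}\label{flow}
The family $(U_t)$ is strongly continuous on $L^1$. There are $m,C<\infty$, depending only on $K$ and $T$, such that
\begin{equation}\label{comp}
\|F(T_t)\|_q\le C\|F\|_{mq},\qquad q\ge1,\quad t\le T .
\end{equation}
For each $r>1$ there is $p>1$ such that the operators $U_t:L^r\to L^p$ are uniformly bounded.
\end{lemma}

\begin{proof}
Let $h_r=-\ind_{[s,t]}(r)a_r(A_{r,t})$. By (\ref{Da}), $\|Dh\|_{HS}^2\le C(t-s)\le1/16$ when $t-s$ is small. As $A_{s,t}$ is invertible, $L_{s,t}=\Lambda(h)$. We have $|\log\det_2(I+B)|\le\|B\|_{HS}^2$ whenever $\|B\|_{HS}\le1/2$, so
\[
\Lambda(h)^2\le\Lambda(2h)\exp\Big\{6\|Dh\|_{HS}^2+\int_0^Th_r^2\,dr\Big\}.
\]
Hence $\E_W[L_{s,t}^2]\le e^{C(t-s)}$ for small $t-s$. For such $s$ and $t$,
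\[
\|F(A_{s,t}^{-1})\|_q^q=\la|F|^q,L_{s,t}\ra\le C\|F\|_{2q}^q .
\]
Each $T_t$ is a composition of a bounded number of these maps, which proves (\ref{comp}). The last assertion follows by duality.

Since $\E_W[L_{s,t}]=1$, we also have $\|L_{s,t}-1\|_2\to0$ as $t-s\to0$. Thus $\|U_{s,t}F-F\|_1\to0$, first for $F\in\cS$ and then for all $F\in L^1$. Strong continuity follows because $\|U_tF-U_sF\|_1$ equals both $\|(U_{s,t}-I)U_sF\|_1$ and $\|(U_{s,t}-I)U_tF\|_1$.
\end{proof}

\subsection{The jump integral and the notion of solution}

A \emph{test field} is a predictable map $\phi:\Omega_N\times[0,T]\times\R_0\to\cD$ such that $|\phi|_q^*:=\sup_{s,y}|\phi_s(y)|_q<\infty$ a.s.\ for every $q$. A sequence $(\phi^n)$ of test fields is \emph{bounded} if $(|\phi^n|_q^*)_n$ is bounded in probability for every $q$. The next definition is a version of the forward integral of \cite{DMOP}, with a uniformity modelled on \'Emery's topology \cite{Em}.

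\begin{definition}\label{int}
A measurable field $h_s(y,\omega)$ is \emph{integrable} if a.s.\ there is $p>1$ with $(\chi_\e\|h\|_p)*(N+\hat\nu)_T<\infty$ for all $\e>0$, and if
\[
\big((\chi_{\e_n'}-\chi_{\e_n})\la h,\phi^n\ra\big)*\bar N\longrightarrow0\quad\text{ucp}
\]
for every bounded sequence of test fields and all $0<\e_n'<\e_n\to0$. For a test field $\phi$, we then denote by $I(h,\phi)$ the ucp limit of $(\chi_\e\la h,\phi\ra)*\bar N$ as $\e\downarrow0$.
\end{definition}

If $\|h\|_p*(N+\hat\nu)_T<\infty$ for some $p>1$, then $h$ is integrable and $I(h,\phi)$ is the pathwise integral. For any integrable $h$ and any bounded sequence $(\phi^n)$,
\begin{equation}\label{tail}
\lim_{\e\downarrow0}\ \sup_n\ \E_N\Big[1\wedge\sup_t|I_t(h,\bar\chi_\e\phi^n)|\Big]=0,
\end{equation}
since otherwise some sequence $(\phi^{n_k})_k$ would contradict the definition. Combining (\ref{tail}) with Lebesgue's theorem on $\{|y|>\e\}$ gives \emph{dominated convergence}: if $\phi^n\to\phi$ pointwise in $\cD$ and $\sup_n|\phi^n|_q^*<\infty$ a.s.\ for all $q$, then $I(h,\phi^n)\to I(h,\phi)$ ucp.

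A measurable process $X$ is \emph{regular} if a.s.\ there is $p>1$ such that $t\mapsto X_t$ is c\`adl\`ag in $L^p$. Its left limits are taken in $L^p$.

\begin{definition}\label{sol}
A \emph{solution} of (\ref{main}) is a regular process $X$ such that, with $f=bX$ and $h=vX_-$, the field $h$ is integrable and, for each $G\in\cS$, a.s.\ for all $t$,
\begin{equation}\label{weak}
\la X_t,G\ra=\la X_0,G\ra+\int_0^t\big(\la f_s,G\ra+\la a_sX_s,D_sG\ra\big)ds+I_t(h,G).
\end{equation}
\end{definition}

We call an adapted $\cD$-valued process $\Phi$ \emph{elementary} if $\Phi=\Phi_0+\psi*N+\psi'*\hat\nu$, where $\Phi_0\in\cS$ and $|\psi|_q*N_T+|\psi'|_q*\hat\nu_T<\infty$ a.s.\ for all $q$. In that case $\tn{\Phi}_q<\infty$ a.s.

\begin{lemma}\label{prod}
Let $X$ be regular, let $h$ be integrable, and suppose that a.s.\ $\int_0^T\|f_s\|_p\,ds<\infty$ for some $p>1$. If (\ref{weak}) holds, then for every elementary $\Phi$, a.s.\ for all $t$,
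\begin{align*}
\la X_t,\Phi_t\ra={}&\la X_0,\Phi_0\ra+\int_0^t\big(\la f_s,\Phi_s\ra+\la a_sX_s,D_s\Phi_s\ra\big)ds+I_t(h,\Phi_-)\\
&+\la X_-+h,\psi\ra*N_t+\la X_-,\psi'\ra*\hat\nu_t .
\end{align*}
\end{lemma}

\begin{proof}
Comparing jumps in (\ref{weak}), for a countable separating family of $G$, gives $X_s=X_{s-}+h_s(y)$ at every atom $(s,y)$ of $N$.

Let $r<t$ and let $F$ be an $\mathcal H_r$-measurable variable with values in $\cD$. Then
\begin{equation}\label{incr}
\la X_t-X_r,F\ra=\int_r^t\big(\la f_s,F\ra+\la a_sX_s,D_sF\ra\big)ds+I_t(h,F\ind_{(r,t]}).
\end{equation}
Indeed, this holds for $F=\ind_B\,G\,\varphi(x)$ with $B\in\mathcal H_r$, because the scalar $\ind_B\varphi(\xi)$ factors out of every term. A general $F$ is an a.s.\ limit in $\cD$ of finite sums of such variables, and dominated convergence applies.

For a partition $(t_i)$ of $[0,t]$, write
\[
\la X_t,\Phi_t\ra-\la X_0,\Phi_0\ra=\sum_i\la X_{t_{i+1}}-X_{t_i},\Phi_{t_i}\ra+\sum_i\la X_{t_{i+1}},\Phi_{t_{i+1}}-\Phi_{t_i}\ra ,
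\]
and let the mesh tend to zero. By right continuity, the second sum tends to $\la X,\psi\ra*N_t+\la X,\psi'\ra*\hat\nu_t$. To the first sum we apply (\ref{incr}) and dominated convergence, since $\sum_i\Phi_{t_i}\ind_{(t_i,t_{i+1}]}\to\Phi_-$ on $(0,t]$. For the derivative term, the domination comes from (\ref{trace}), and the limit $D_s\Phi_{s-}$ equals $D_s\Phi_s$ for almost every $s$. This proves the formula for fixed $t$, and both sides are c\`adl\`ag.
\end{proof}

\section{Hypotheses and the solution candidate}

Fix a bounded function $g\ge0$ in $L^2(\nu)$ that vanishes for $|y|>1$. The data are jointly measurable and satisfy the following conditions.
\begin{itemize}
\item[\bf(H1)] For almost every $\omega''$, condition (\ref{a}) holds, $\int_0^T\|b_s\|_\infty ds<\infty$, and $X_0\in L^r$ for some $r>1$.
\item[\bf(H2)] $v=u+w$, where $\|u\|_\infty*(N+\hat\nu)_T<\infty$ a.s., and $w$ is a test field (evaluated at $\xi$) such that $|\cJ w_s(y)|\le g(y)$ on $\Xi$.
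\item[\bf(H3)] $g*|\mu-\hat\nu|_T<\infty$ a.s.
\end{itemize}

\begin{remark}
No adaptedness, and no integrability in $\omega''$, is required of $X_0,a,b,u$. If $\mathbb H$ is the natural filtration of $N$, then $\mu=\hat\nu$ and (H3) always holds. The example $v_s(y)=yf(s,W_T,\xi)$ corresponds to $u=\chi_1v$ and $g=C|y|\bar\chi_1$. If $\mathcal H_t=\mathcal F_N$ for all $t$, then $\mu=\bar\chi_1N$ is singular with respect to $\hat\nu$, and (H3) is equivalent to $g\in L^1(\nu)$.
\end{remark}

\begin{lemma}\label{mart}
Assume (H3) and let $q\ge2$. Let $\psi^n$ be test fields, each vanishing for $|y|$ small, such that $|\psi^n|_q\le c_n\,g\,\bar\chi_{\e_n}$ for some random variables $c_n$. Suppose that $c_n\to0$ in probability, or that $(c_n)$ is bounded in probability and $\e_n\to0$. Then $\tn{\psi^n*\bar N}_q\to0$ in probability.
\end{lemma}

\begin{proof}
Let $Q=g^2*(N+\mu)$ and $\sigma_k=\inf\{t:Q_t>k\}\wedge T$. Since $\E_N[Q_T]=2T\int g^2d\nu$, we have $P_N(\sigma_k<T)\to0$. Also $Q_{\sigma_k}\le k+2\sup g^2$.

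For a constant $c>0$, the field $\psi=\psi^n\ind_{\{|\psi^n|_q\le cg\}}$ is predictable and equals $\psi^n$ on $\{c_n\le c\}$. Write $\psi*\bar N=M+V$, with $M=\psi*(N-\mu)$ and $V=\psi*(\mu-\hat\nu)$. Then
\[
\tn{V}_q\le c\,(\bar\chi_{\e_n}g)*|\mu-\hat\nu|_T .
\]
At almost every point of $\Xi$, $\cJ M$ is a martingale with quadratic variation at most $2|\cJ\psi|^2*(N+\mu)$. The Burkholder--Davis--Gundy inequality, followed by integration over $\Xi$ and Minkowski's inequality, gives
\[
\E_N\big[\tn{M_{\cdot\wedge\sigma_k}}_q^q\big]\le C_q\,c^q\,\E_N\Big[\big((\bar\chi_{\e_n}g^2)*(N+\mu)_{\sigma_k}\big)^{q/2}\Big].
\]
For fixed $k$, both bounds tend to zero as $c\to0$, uniformly in $n$. For fixed $k$ and $c$, they tend to zero if $\e_n\to0$. This covers the two cases.
\end{proof}

For $0<\e\le1$, let $Z^\e=(\chi_\e w)*\bar N$.

\begin{proposition}\label{Z}
Assume (H2) and (H3). There is an adapted c\`adl\`ag $\cD$-valued process $Z=Z^0$ with the following properties, where $\zeta_s^\e=D_sZ_s^\e$ and $\zeta=\zeta^0$. For every $q$, in probability as $\e\downarrow0$,
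\begin{equation}\label{Zconv}
\tn{Z^\e-Z}_q+\tn{e^{\pm Z^\e}-e^{\pm Z}}_q+\int_0^T\|\zeta_s^\e-\zeta_s\|_q\,ds\longrightarrow0 .
\end{equation}
For all $q$ and $\lambda$, the variables $\tn{e^{\pm Z^\e}}_q$ and $\int_0^T\E_W[e^{\lambda|\zeta_s^\e|}]ds$, $0\le\e\le1$, are bounded in probability.
\end{proposition}

\begin{proof}
By Lemma \ref{mart}, $(Z^\e)$ is Cauchy in probability for each $\tn{\cdot}_q$. This defines $Z$. We claim that, for every $\lambda>0$, the variables
\begin{equation}\label{expm}
\big\|\exp\{\lambda\sup_t|\cJ Z_t^\e|\}\big\|_{L^1(\Xi)},\qquad 0\le\e\le1,
\end{equation}
are bounded in probability. For $\e>0$, decompose $Z^\e=M+V$ as in the preceding proof. On $\Xi$ we have $|\cJ V|\le g*|\mu-\hat\nu|_T$. At almost every point of $\Xi$, each component of $\cJ M_{\cdot\wedge\sigma_k}$ is a martingale with jumps bounded by $2\sup g$ and predictable bracket bounded by $k+2\sup g^2$. The exponential inequality for such martingales and Doob's inequality give $\E_N[\exp\{\lambda\sup_{t\le\sigma_k}|\cJ M_t|\}]\le C(\lambda,k,g,d)$. Integrating over $\Xi$ proves the claim for $\e>0$, and Fatou's lemma extends it to $\e=0$.

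Now $\cJ e^F$ is $e^F$ times a polynomial in $\cJ F$, so
\[
|\cJ e^F-\cJ e^{F'}|\le C\,|\cJ F-\cJ F'|\,e^{2|\cJ F|+2|\cJ F'|}.
\]
With (\ref{expm}) and H\"older's inequality, this gives the assertions on $e^{\pm Z^\e}$. The convergence of $\zeta^\e$ follows from (\ref{trace}). Its exponential moments are controlled by applying (\ref{sob}) to $x\mapsto\exp\{\pm\lambda D_sZ_s^\e\}$ and using (\ref{expm}).
\end{proof}

Define
\begin{equation}\label{br}
\beta_s=b_s-a_s\zeta_s-\int_{\{|y|\le1\}}u_s(y)\,\nu(dy),\qquad \rho=(1+v)e^{-w}-1 .
\end{equation}
Since $\|\rho\|_\infty\le C(\|u\|_\infty+g^2)$, we have $\|\rho\|_\infty*(N+\hat\nu)_T<\infty$ a.s. The candidate solution is
\begin{equation}\label{X}
X_t=X_0(A_{0,t})\,L_{0,t}\,\exp\Big\{Z_t+\int_0^t\beta_s(A_{s,t})\,ds\Big\}\prod_{s\le t}\big[1+v_s(y,A_{s,t})\big]e^{-w_s(y,A_{s,t})}.
\end{equation}
Here and below, products run over the atoms $(s,y)$ of $N$.

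\section{Existence and uniqueness for jumps of finite variation}

In this section $\omega''$ is fixed and (\ref{a}) holds. Let $\beta$ and $\rho$ be any measurable coefficients such that $\|\rho\|_\infty*N_T<\infty$ and $|\beta_s|\le\beta^0(s)+\beta_s^1$, where $\beta^0,\beta^1\ge0$, $\beta^0\in L^1([0,T])$, and $\int_0^T\E_W[e^{\lambda\beta_s^1}]ds<\infty$ for all $\lambda$. Consider the equation
\begin{equation}\label{Y}
\la Y_t,G\ra=\la X_0,G\ra+\int_0^t\big(\la\beta_sY_s,G\ra+\la a_sY_s,D_sG\ra\big)ds+\la\rho Y_-,G\ra*N_t,\qquad G\in\cS,\ t\le T.
\end{equation}
An \emph{$L^1$-solution} is a measurable family $Y_t\in L^1$, with left limits in $P_W$-probability, that satisfies (\ref{Y}) and
\[
\int_0^T\|(1+|\beta_s|)Y_s\|_1\,ds+\|\rho Y_-\|_1*N_T<\infty .
\]
Put
\[
\Gamma_t=\exp\Big\{\int_0^t\beta_s(T_s)\,ds\Big\}\prod_{s\le t}\big[1+\rho_s(y,T_s)\big].
\]

\begin{theorem}\label{fv}
Suppose that $X_0\in L^1$ and $\beta^1=0$, or that $X_0\in L^r$ for some $r>1$. Then $Y_t=U_t(X_0\Gamma_t)$ is the unique $L^1$-solution of (\ref{Y}). It is c\`adl\`ag in $L^1$, and in the second case it is c\`adl\`ag in $L^p$ for some $p>1$.
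\end{theorem}

\begin{remark}
If $\|v\|_\infty*(N+\hat\nu)_T<\infty$, then (\ref{main}) is (\ref{Y}) with $\rho=v$ and $\beta=b-\int_{\{|y|\le1\}}v\,d\nu$. This includes the setting of \cite[Theorem 5.1]{LMV}. The integrability over $\Omega$ stated there also follows, without exponential moments. Indeed, let $X_0$ and $b$ be bounded, let $|v|\le g_0\in L^1(\nu)$, and put $\Pi_t=\prod_{s\le t}(1+g_0(y))$. Then $\|Y_t\|_1\le C\Pi_t$, while $(g_0\Pi_-)*N_T=\Pi_T-1$ and $\E_N[\Pi_T]=\exp\{T\int g_0\,d\nu\}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{fv}]
We use three steps.

\smallskip\noindent{\bf Step 1.} Suppose that $\int_0^T\|Y_s\|_1ds<\infty$ and $\la Y_t,G\ra=\int_0^t\la a_sY_s,D_sG\ra ds$ for all $t$ and $G\in\cS$. Then $Y=0$. This is Buckdahn's uniqueness theorem; we include the duality argument.

Let $z=(z_i)$ be the increments of $W$ over the dyadic intervals $\Delta_i$ of order $k$. Conditioning $a_s$ on $z$ and mollifying, we find $a_s^k=\alpha^k(s,z)$ such that $a^k\to a$ in measure, $|\alpha^k|\le K$, $|\partial_i\alpha^k|\le K$, and all the $z$-derivatives of $\alpha^k$ are bounded. Let $G\in\cS$ depend on $W$ at dyadic times, so that $G=f(z)$ for large $k$. Let $\varphi_s$ be $f$ composed with the flow, from time $s$ to time $t$, of the system $\dot z_i(r)=\ind_{\Delta_i}(r)\alpha^k(r,z(r))$. Then $\varphi_t=G$ and $\dot\varphi_s=-a_s^kD_s\varphi_s\in\cS$. The vector field is $K$-Lipschitz for the $\ell^1$ norm, so $|D_\theta\varphi_s|\le e^{KT}\sup|DG|$. Writing $G=\varphi_s+\int_s^t\dot\varphi_r\,dr$ and using Fubini's theorem,
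\[
\la Y_t,G\ra=\int_0^t\big(\la a_sY_s,D_s\varphi_s\ra+\la Y_s,\dot\varphi_s\ra\big)ds=\int_0^t\la(a_s-a_s^k)Y_s,D_s\varphi_s\ra\,ds .
\]
The right side tends to zero as $k\to\infty$. Hence $Y_t=0$.

\smallskip\noindent{\bf Step 2.} Let $f$ and $h$ satisfy $\int_0^T\|f_s\|_1ds+\|h\|_1*N_T<\infty$, and put
\begin{equation}\label{duh}
\hat Y_t=X_0+\int_0^tU_s^{-1}f_s\,ds+(U^{-1}h)*N_t .
\end{equation}
For $G\in\cS$ we have $\frac d{ds}G(T_s)=(a_sD_sG)(T_s)$. Integration by parts in $\la U_t\hat Y_t,G\ra=\la\hat Y_t,G(T_t)\ra$ shows that $U_t\hat Y_t$ satisfies (\ref{Y}) with $f$ and $h$ in place of $\beta Y$ and $\rho Y_-$. By Step 1, it is the only process in $L^1([0,T]\times\Omega_W)$ that does so. By Lemma \ref{flow}, it is c\`adl\`ag in $L^1$, with left limits $U_t\hat Y_{t-}$.

\smallskip\noindent{\bf Step 3.} Jensen's inequality and (\ref{comp}) give
\begin{equation}\label{jen}
\E_W\Big[\exp\Big\{\lambda\int_0^T\beta_s^1(T_s)\,ds\Big\}\Big]\le\frac CT\int_0^T\big\|e^{\lambda T\beta_s^1}\big\|_m\,ds<\infty .
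\end{equation}
Thus $\sup_t|\Gamma_t|$ has moments of all orders, and it is bounded if $\beta^1=0$.

If $Y$ is an $L^1$-solution, Step 2 with $f=\beta Y$ and $h=\rho Y_-$ gives $Y_t=U_t\hat Y_t$, where
\[
\hat Y_t=X_0+\int_0^t\beta_s(T_s)\hat Y_s\,ds+\sum_{s\le t}\rho_s(y,T_s)\hat Y_{s-} .
\]
For almost every $\omega'$ this is a linear Stieltjes equation, whose only c\`adl\`ag solution is $X_0\Gamma$. This proves uniqueness.

Conversely, $X_0\Gamma$ is c\`adl\`ag in $L^1$ by dominated convergence, and so is $Y_t=U_t(X_0\Gamma_t)$. If $X_0\in L^r$ with $r>1$, then Lemma \ref{flow} shows that $Y$ is bounded in some $L^{p_1}$ with $p_1>1$. It is therefore c\`adl\`ag in $L^p$ for $1<p<p_1$. In both cases $f=\beta Y$ and $h=\rho Y_-$ are as in Step 2, and $\hat Y=X_0\Gamma$ satisfies (\ref{duh}). So $Y$ is an $L^1$-solution.
\end{proof}

\section{Existence and uniqueness for the main equation}

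Let $X^\e$ be the solution, given by Theorem \ref{fv}, of equation (\ref{main}) with $v$ replaced by $\chi_\e v$.

\begin{theorem}\label{thm}
Let $\nu$ be any L\'evy measure, and assume (H1), (H2) and (H3). Then the process $X$ in (\ref{X}) is the unique solution of (\ref{main}) in the sense of Definition \ref{sol}. Moreover, $\sup_t\|X_t^\e-X_t\|_1\to0$ in probability as $\e\downarrow0$.
\end{theorem}

\begin{remark}
The integrability of $vX_-$ required in Definition \ref{sol} is automatic if $w=0$. It is also automatic for every adapted regular $X$: apply Lemma \ref{mart} to the fields $x\mapsto\E_W[X_-w(x)\phi^n(x)]$.

If $(\chi_\e vX_-)*\bar N_t$ converges in $L^1$, in probability, then (\ref{weak}) says that $aX\ind_{[0,t]}$ is Skorohod integrable for almost every $\omega''$ and that (\ref{main}) holds $P$-almost surely. This happens when $w=0$. It also happens when $d=0$, $X$ is adapted and $\sup_t\|X_t\|_2<\infty$ a.s., by the proof of Lemma \ref{mart} with $q=2$ and $L^2$ in place of $\cD$.
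\end{remark}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\beta$ and $\rho$ be as in (\ref{br}). By Proposition \ref{Z}, Theorem \ref{fv} applies a.s.\ with $\beta^1=K|\zeta|$. Let $Y_t=U_t(X_0\Gamma_t)$. The process (\ref{X}) is $X=e^ZY$, and it is regular by H\"older's inequality.

\smallskip\noindent{\bf Step 1.} We show that $vX_-$ is integrable. Equation (\ref{Y}) has the form (\ref{weak}), with $h=\rho Y_-$ and $f=\beta Y+\int_{\{|y|\le1\}}h\,d\nu$. For elementary $\Phi$, Lemma \ref{prod} therefore gives
\begin{align}\label{prodY}
\la Y_t,\Phi_t\ra={}&\la X_0,\Phi_0\ra+\int_0^t\big(\la\beta_sY_s,\Phi_s\ra+\la a_sY_s,D_s\Phi_s\ra\big)ds\nonumber\\
&+\la Y_-,\rho\Phi_-+(1+\rho)\psi\ra*N_t+\la Y_-,\psi'\ra*\hat\nu_t .
\end{align}
Let $\psi$ be a test field that vanishes for $|y|$ small, and take $\Phi=S:=\psi*\bar N$. Then
\[
\la Y_-,\psi\ra*\bar N_t=\la Y_t,S_t\ra-\int_0^t\big(\la\beta_sY_s,S_s\ra+\la a_sY_s,D_sS_s\ra\big)ds-\la\rho Y_-,S\ra*N_t .
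\]
By H\"older's inequality and (\ref{trace}), there are a.s.\ finite $C$ and $q$, independent of $\psi$, such that
\begin{equation}\label{key}
\sup_t\big|\la Y_-,\psi\ra*\bar N_t\big|\le C\,\tn{\psi*\bar N}_q .
\end{equation}
The integral on the right has a predictable integrand, although $Y$ anticipates.

Given $\phi^n,\e_n',\e_n$ as in Definition \ref{int}, put $\psi^n=(\chi_{\e_n'}-\chi_{\e_n})\,w\,e^{Z_-}\phi^n$. For each $q$,
\[
|\psi^n|_q\le C\,\tn{e^Z}_{2q}\,|\phi^n|_{2q}^*\;g\,\bar\chi_{\e_n}.
\]
So Lemma \ref{mart} and (\ref{key}) show that $wX_-$ is integrable. The field $uX_-$ is absolutely integrable, and hence $vX_-$ is integrable.

\smallskip\noindent{\bf Step 2.} We verify the equation. For $G\in\cS$, the process $\Phi=Ge^{\pm Z^\e}$ is elementary, with
\begin{equation}\label{Phi}
\psi=\chi_\e\Phi_-(e^{\pm w}-1),\qquad \psi'=\mp\chi_\e\Phi_-w,\qquad D_s\Phi_s=e^{\pm Z_s^\e}(D_sG\pm G\zeta_s^\e).
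\end{equation}
Use the upper signs in (\ref{prodY}), and put $R^\e=e^{Z^\e}Y$. Since $(1+\rho)e^w-1=v$, we obtain
\begin{align*}
\la R_t^\e,G\ra={}&\la X_0,G\ra+\int_0^t\Big(\big\la[b_s+a_s(\zeta_s^\e-\zeta_s)]R_s^\e,G\big\ra+\la a_sR_s^\e,D_sG\ra\Big)ds\\
&+\big(\chi_\e\la vR_-^\e,G\ra\big)*\bar N_t+\big(\bar\chi_\e\la\rho R_-^\e,G\ra\big)*N_t-\big(\bar\chi_\e\la uR_-^\e,G\ra\big)*\hat\nu_t .
\end{align*}
By (\ref{Zconv}), $\sup_t\|R_t^\e-X_t\|_p\to0$ in probability for some $p>1$, and the term containing $\zeta^\e-\zeta$ tends to zero. The last two terms tend to zero by absolute integrability.

It remains to replace $R^\e$ by $X$ in the integral against $\bar N$. The error coming from $u$ tends to zero, again by absolute integrability. The error coming from $w$ is $\la Y_-,\psi^\e\ra*\bar N$, where
\[
\psi^\e=\chi_\e\,G\,w\,(e^{Z_-^\e}-e^{Z_-}),\qquad |\psi^\e|_q\le C\,\tn{e^{Z^\e}-e^Z}_q\;g .
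\]
It tends to zero ucp by (\ref{key}), (\ref{Zconv}) and the first case of Lemma \ref{mart}. Thus $X$ is a solution.

\smallskip\noindent{\bf Step 3.} We prove uniqueness. Let $X'$ be a solution, and now put $R^\e=e^{-Z^\e}X'$. Apply Lemma \ref{prod} to $X'$ with the lower signs in (\ref{Phi}). Since $v+(1+v)(e^{-w}-1)=\rho$, we obtain
\begin{align*}
\la R_t^\e,G\ra={}&\la X_0,G\ra+\int_0^t\big(\la(b_s-a_s\zeta_s^\e)R_s^\e,G\ra+\la a_sR_s^\e,D_sG\ra\big)ds\\
&+\big(\chi_\e\la\rho R_-^\e,G\ra\big)*N_t-\big(\chi_\e\la uR_-^\e,G\ra\big)*\hat\nu_t+I_t\big(vX_-',\bar\chi_\e Ge^{-Z_-^\e}\big).
\end{align*}
Let $\e\downarrow0$ along a sequence. By Proposition \ref{Z}, the test fields $Ge^{-Z_-^\e}$ form a bounded sequence, so the last term tends to zero by (\ref{tail}). The other terms converge by (\ref{Zconv}) and absolute integrability. Hence the regular process $e^{-Z}X'$ satisfies (\ref{Y}) a.s.\ for each $G$. The null set can be chosen independently of $G$, because $\cS$ is separable for the topology of $\cD$. Theorem \ref{fv} now gives $e^{-Z}X'=Y$, that is, $X'=X$.

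\smallskip\noindent{\bf Step 4.} We prove the convergence. The previous steps, applied to $\chi_\e u$ and $\chi_\e w$, give $X_t^\e=e^{Z_t^\e}U_t(X_0\Gamma_t^\e)$. Here $\Gamma^\e$ is built from $\chi_\e\rho$ and $\beta^\e=b-a\zeta^\e-\int_{\{\e<|y|\le1\}}u\,d\nu$.

The products in $\Gamma^\e$ converge uniformly in $(t,\omega')$. By (\ref{comp}) and (\ref{Zconv}), $\|\int_0^T|\beta_s^\e-\beta_s|(T_s)ds\|_q\to0$ in probability. By (\ref{jen}) and Proposition \ref{Z}, $\|\exp\int_0^T|\beta_s^\e|(T_s)ds\|_q$ is bounded in probability. Hence $\sup_t\|\Gamma_t^\e-\Gamma_t\|_q\to0$ in probability for every $q$. Finally,
\[
\|X_t^\e-X_t\|_1\le\|X_0\|_r\,\big\|e^{Z_t^\e(T_t)}\Gamma_t^\e-e^{Z_t(T_t)}\Gamma_t\big\|_{r/(r-1)},
\]
and the right side tends to zero ucp by (\ref{comp}), (\ref{Zconv}) and H\"older's inequality.
\end{proof}

\section{Sharpness of the hypotheses}

Together with Theorem \ref{thm}, the next result shows that, for given $\mathbb H$ and $g$, condition (H3) holds if and only if every equation satisfying (H1) and (H2) has a solution.

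\begin{theorem}\label{nec}
Suppose that (H3) fails, and let $X_0=1$ and $a=b=0$. There is a predictable real field $v$ on $\Omega_N$, with $|v|\le g$, for which (\ref{main}) has no solution. Moreover, $X_T^\e\to\infty$ in probability on an event of positive probability.
\end{theorem}

\begin{proof}
We follow the idea of the Bichteler--Dellacherie theorem (see \cite{Pr}). After multiplying $g$ by a constant in $(0,1]$, we may assume that $g\le1/2$. Since $\mu$ and $\hat\nu$ are predictable, $d\mu/d(\mu+\hat\nu)$ has a predictable version. So there is a predictable $v$ with $|v|=g$ and $v\,d(\mu-\hat\nu)=g\,d|\mu-\hat\nu|$. As $\log(1+z)\ge z-z^2$ for $|z|\le1/2$,
\[
\log X_t^\e\ge(\chi_\e v)*(N-\mu)_t+(\chi_\e g)*|\mu-\hat\nu|_t-g^2*N_T .
\]
By Doob's inequality, the supremum in $t$ of the absolute value of the first term is bounded in $L^2(P_N)$. Therefore $X_T^\e\to\infty$ in probability on $B=\{g*|\mu-\hat\nu|_T=\infty\}$, and $\sup_t1/X_t^\e$ is bounded in probability.

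Suppose that $X$ is a solution. The process $\Phi^\e=1/X^\e$ is elementary, with $\psi=-\chi_\e\Phi_-^\e v/(1+v)$ and $\psi'=\chi_\e\Phi_-^\e v$. Lemma \ref{prod} gives
\[
\la X_T,1\ra/X_T^\e=1+I_T(vX_-,\bar\chi_\e\Phi_-^\e).
\]
The right side tends to $1$ by (\ref{tail}), while the left side tends to $0$ on $B$. This contradicts $P_N(B)>0$.
\end{proof}

In the next two propositions, $\mathbb H$ is the natural filtration, $g\le1/2$ and $g\notin L^1(\nu)$. The first shows that the bound on $Dw$ in (H2) cannot be omitted.

\begin{proposition}\label{deriv}
Let $X_0=1$ and $b=0$. There are a coefficient $a$ independent of $\omega'$, with $|a|\le1$, and a coefficient $v$ independent of $\omega''$, with $|v|\le g$, such that $(X_T^\e)$ is not bounded in $P$-probability.
\end{proposition}

\begin{proof}
Choose disjoint open intervals $\Delta_k\subset(0,T)$ and numbers $1=\e_0>\e_1>\cdots\downarrow0$ such that the sets $B_k=\Delta_k\times\{\e_k<|y|\le\e_{k-1}\}$ satisfy
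\[
m_k:=\int_{B_k}g\,d\hat\nu\ge k(1+m_1+\dots+m_{k-1}).
\]
Let $\Theta_k$ be the finite set of times of the atoms in $B_k$. For constants $r_k>0$, define
\[
H(s)=\operatorname{dist}(s,\Delta_k^c)\wedge\big(r_k-\operatorname{dist}(s,\Theta_k)\big)^+\ \text{ on }\Delta_k,\qquad
v_s(y)=g(y)\cos(\pi W_T/r_k)\ \text{ on }B_k,
\]
and let both vanish elsewhere. The function $H$ is $1$-Lipschitz. We take $a=H'$, so that $W_T(T_s)=W_T+H(s)$. Choose $r_k\downarrow0$ so small that, on an event $E_k$ of probability at least $1-1/k$, we have $H=r_k$ on $\Theta_k$ and $H=0$ on nine tenths of $\Delta_k$.

Write $\hat v_s(y)=v_s(y,T_s)$. The event $E_k\cap\{\cos(\pi W_T/r_k)\le-1/2\}$ has probability tending to $1/3$. On it, $\hat v\ge0$ at the atoms in $B_k$, and $-\int_{B_k}\hat v\,d\hat\nu\ge(\frac9{20}-\frac1{10})m_k\ge m_k/3$. The integral of $\hat v$ against $\bar N$ over $B_1\cup\dots\cup B_{k-1}$ has $L^1(P)$ norm at most $2m_k/k$. By Theorem \ref{fv},
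\[
\log U_T^{-1}X_T^{\e_k}\ge(\chi_{\e_k}\hat v)*\bar N_T-g^2*N_T .
\]
Hence $\liminf_kP(U_T^{-1}X_T^{\e_k}\ge e^{m_k/4})\ge1/3$. The claim follows, since $U_T^{-1}F=(F/L_{0,T})(T_T)$ preserves boundedness in $P$-probability.
\end{proof}

The second proposition shows that uniqueness fails if Definition \ref{int} is replaced by mere convergence of the truncated integrals. It is proved in the Appendix.

\begin{proposition}\label{nonuniq}
There is a real c\`adl\`ag process $X$ on $\Omega_N$, with $X_0=0$ and $X_T>0$ a.s., such that $(\chi_\e gX_-)*\bar N\to X$ ucp as $\e\downarrow0$.
\end{proposition}

\begin{remark}
The testing against $\cS$ is also needed in Theorem \ref{thm}. Take $\nu(dy)=y^{-1-\alpha}\ind_{(0,1]}(y)dy$ with $1<\alpha<2$, and let $a=1$, $b=0$, $v=y$ and $X_0=|W_T|^{-1/\alpha}$. Then $X_t=|W_T-t|^{-1/\alpha}e^{W_t-t/2}M_t$, where $M$ is the Dol\'eans-Dade exponential of $y*\bar N$. On $\{0<W_T<T\}$, infinitely many atoms satisfy $y>|W_T-s|^{1/\alpha}$, and at these atoms $yX_{s-}$ is bounded away from zero. So the untested integrals $(\chi_\e vX_-)*\bar N$ do not converge uniformly in $P$-probability.
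\end{remark}

\section{Appendix}

We prove Proposition \ref{nonuniq}. The construction cancels each error by a small perturbation at a finer scale, an idea borrowed from convex integration (see, for instance, \cite{MS}).

Let $M=M^0$ be the Dol\'eans-Dade exponential of the It\^o integral $g*\bar N$. It is square integrable, its jumps are nonnegative, and $\inf_tM_t>0$. Put $M^\e=1+(\chi_\e gM_-)*\bar N$ and $\varrho(F)=\E_N[1\wedge\sup_t|F_t|]$. By Doob's inequality,
\[
\E_N\Big[\sup_t|M_t^\e-M_t^{\e'}|^2\Big]\le C\int|\chi_\e-\chi_{\e'}|\,g^2\,d\nu .
\]
So $M^\e\to M$ ucp, and $\{M^\e:0\le\e\le1\}$ is totally bounded for $\varrho$. Let $\mathcal V$ be the set of continuous processes of finite variation that vanish at zero, adapted or not. For $c\in\mathcal V$ and $\e\ge0$, set $\int c\,dM^\e=cM^\e-\int M^\e dc$. For $\e>0$ this is the Stieltjes integral.

\begin{lemma}\label{spike}
Let $F\in\mathcal V$, $\eta>0$ and $0<\e_*\le1$. There is $c\in\mathcal V$, with $|c|\le\eta$, such that $J^\e=\int c\,dM^\e$ satisfies
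\[
\varrho(J^0-F)\le\eta,\qquad \sup_{\e\ge\e_*}\varrho(J^\e)\le\eta,\qquad \sup_\e\varrho(J^\e)\le\varrho(F)+\eta .
\]
\end{lemma}

\begin{proof}
Choose an integer $l$ and a partition of $(0,T]$ into intervals $\Delta_i$ such that
\[
R=\operatorname{Var}(F)/l+\max_i\operatorname{Var}(F;\Delta_i)
\]
satisfies $\E_N[1\wedge2R]\le\eta/4$, where $\operatorname{Var}$ denotes total variation. Since $g\notin L^1(\nu)$, the jumps of $M$ have infinite sum on every interval. So there are $\e_*=e_0>e_1>\dots>e_l>0$ with the following property. Outside an event $B$ of probability at most $\eta/4$, the sum $s_{ij}$ of the jumps of $M$ at the atoms in each cell $\Delta_i\times\{e_j<|y|\le e_{j-1}\}$ exceeds $\operatorname{Var}(F)/\eta$.

Give each atom of this cell the weight $\gamma=F(\Delta_i)/(l\,s_{ij})$, where $F(\Delta_i)$ is the increment of $F$. On $B$, let all weights be zero. Then $|\gamma|\le\eta$. Put $S_t^\e=\sum_{s\le t}\gamma\,\Delta M_s^\e$, the sum being over the finitely many weighted atoms. Let $j(\e)$ be the number of $j\ge1$ with $e_j\ge\e$. Outside $B$, each of these $j(\e)$ layers contributes $F/l$ to $S^\e$, up to an error $2\max_i\operatorname{Var}(F;\Delta_i)/l$. At most one other layer contributes, and by no more than $\operatorname{Var}(F)/l$. Therefore
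\[
\varrho\big(S^\e-j(\e)F/l\big)\le\eta/2,\qquad j(0)=l,\qquad j(\e)=0\ \text{ for }\e\ge\e_* .
\]

Let $c$ be a sum of tent functions centred at the weighted times, with heights $\gamma$ and width $\kappa$. The width is reduced, if necessary, so that the supports are disjoint and lie in $(0,T)$. Since $M^\e$ is c\`adl\`ag, $\int c\,dM^\e\to S^\e$ uniformly a.s.\ as $\kappa\to0$, for each $\e$. Both sides are linear functions of the path $M^\e$, of norm at most $3\sum|\gamma|$ for the uniform norm. By total boundedness, the convergence in $\varrho$ is thus uniform in $\e$. It suffices to take $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonuniq}]
Start with $C_t^0=t$ and $\e_{-1}=1$. Given $C^k\in\mathcal V$, put $F^k=\int M\,dC^k=C^kM-\int C^kdM$. Choose $0<\e_k<\e_{k-1}/2$ such that $\varrho(\int C^kd(M^\e-M))\le2^{-k}$ for $\e\le\e_k$. Apply Lemma \ref{spike} to $F^k$, with $\e_*=\e_k$ and $\eta=\eta_k=2^{-k-2}T$. Call the resulting processes $c^k$ and $J^{k,\e}$, and set $C^{k+1}=C^k+c^k$.

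Since $F^{k+1}=F^k-J^{k,0}+c^kM$, we have $\varrho(F^k)\to0$. The processes $C^k$ converge uniformly to a continuous process $C$ with $C_0=0$ and $C_T\ge T/2$. Let $X=CM$, so that $(\chi_\e gX_-)*\bar N=\int C\,dM^\e$. For $\e_{k+1}\le\e\le\e_k$,
\[
\int C\,dM^\e-X=\int C^k\,d(M^\e-M)-F^k-(C-C^k)M+J^{k,\e}+\sum_{j>k}J^{j,\e}.
\]
Consequently,
\[
\varrho\Big(\int C\,dM^\e-X\Big)\le2^{-k}+2\varrho(F^k)+\varrho(2\eta_kM)+2\eta_k ,
\]
which tends to zero as $k\to\infty$.
\end{proof}

\end{document}
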